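# Distinguished Representations of Compact $p$-adic Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aizenbud and Avni conjectured that the multiplicities of a spherical variety over the ring of integers of a local field are bounded independently of the representation and of the field. We determine exactly which affine homogeneous spherical varieties have this property. Up to isogeny, they are the products of symmetric spaces and copies of the spheres $G_2/\mathrm{SL}_3$ and $\mathrm{Spin}_7/G_2$. For all others, the multiplicities are already unbounded over a single ring. The symmetric case follows from a bound, depending only on $d$, for all involutions of all compact subgroups of $\mathrm{GL}_d(F)$, where $F$ is any nonarchimedean local field of odd residual characteristic.

## 1. Introduction

### 1.1. General overview

Let $\mathfrak O$ be the ring of integers of a nonarchimedean local field $F$ of odd residual characteristic $p$, and let $K$ be a compact subgroup of $\mathrm{GL}_d(F)$. If $\theta$ is an involution of $K$ with fixed-point group $K^\theta$, an irreducible smooth representation $\rho$ of $K$ is called *distinguished* when $\mathrm{Hom}_{K^\theta}(\rho,1)\neq0$. This paper concerns the size of that space, and of its analogue for spherical varieties.

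Let $\mathbf G$ be a reductive group scheme over $\mathbb Z$, and let $\mathbf X$ be a $\mathbf G$-scheme such that $\mathbf X(\mathbb C)$ is spherical. Aizenbud and Avni [AA2, §1.1] conjectured that a single constant bounds
$$\dim\mathrm{Hom}_{\mathbf G(R)}\big(\rho,C^\infty(\mathbf X(R))\big)$$
for all irreducible $\rho$, as $R$ runs over finite fields, local fields of large enough characteristic, and the rings of integers of such local fields. We treat the third case. It cannot at present be approached through a list of representations, since the dual of $\mathbf G(\mathfrak O)$ is unknown even for $\mathrm{GL}_n$.

Our model is the analysis of distinguished tame supercuspidal representations by Hakim and Murnaghan [HM]. They show that distinction forces the pro-$p$ part of an inducing datum to be symmetric under $\theta$. That part then contributes only a line to the space of invariant forms. What remains is a twisted multiplicity for a finite group of Lie type. We apply this reduction to arbitrary representations of compact groups, where no inducing datum is given in advance.

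### 1.2. The main theorems

Write $O_p(\Gamma)$ for the largest normal $p$-subgroup of a finite group $\Gamma$. Theorem 3.3 provides a constant $C(d)$ such that
$$\dim\mathrm{Hom}_{\Gamma^\theta}(\rho,\chi)\le C(d)$$
whenever $p$ is odd, $\Gamma/O_p(\Gamma)$ embeds in $\mathrm{GL}_d(\overline{\mathbb F}_p)$, $\rho$ is irreducible, and $\chi$ is a character of order prime to $p$. The same bound holds for every compact subgroup of $\mathrm{GL}_d(F)$ (Corollary 3.4). The restriction on $\chi$ cannot be dropped (Section 3.4).

Theorem 4.2 concerns schemes $\mathbf X$ for which $\mathbf X(\mathbb C)=G/H$ with $H$ reductive and spherical. The conjecture for rings of integers holds for $\mathbf X$ if and only if the pair of Lie algebras $(\mathfrak g,\mathfrak h)$ is a direct sum of a symmetric pair and copies of
$$(\mathfrak g_2,\mathfrak{sl}_3)\qquad\text{and}\qquad(\mathfrak{so}_7,\mathfrak g_2).$$
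Thus it is true for every symmetric space. It is false, for example, for $(\mathrm{GL}_{n+1}\times\mathrm{GL}_n)/\mathrm{GL}_n$ and for $\mathrm{SO}_{2n+1}/\mathrm{GL}_n$ with $n\ge2$. We do not give a classification for varieties that are not affine and homogeneous.

### 1.3. Multiplicity bounds

Over finite fields, the conjecture was proved by Aizenbud and Avni [AA1] in type A and by Shechter [Sh] in general. For symmetric spaces of the noncompact group $\mathbf G(F)$, Dagan [Da] obtained uniform bounds in large residual characteristic.

The closest earlier work is [AA2]. It proves our Theorem 3.3 for $\chi=1$ and with $\mathbb F_p$ in place of $\overline{\mathbb F}_p$. The resulting bound for $\mathbf G(\mathfrak O)$ depends on the degree of the residue field over $\mathbb F_p$. In [AA2, §1.5] the authors attribute this limitation to long chains of perfect subgroups over $\overline{\mathbb F}_p$, and they refrain from conjecturing the statement over that field. They also ask about twisted multiplicities. Theorem 3.3 and Section 3.4 resolve both points.

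Several ingredients of Chapter 3 are already used in [AA2]: Clifford theory, the Gelfand property for groups of odd order, a count of orbits by cohomology, and the Larsen–Pink theorem. What is new there is an induction that does not see the residue field, together with cohomological estimates that are uniform in it.

For the flag variety of $\mathrm{GL}_3$, growing multiplicities are visible in the branching rules of [CN] and [OS]. We therefore make no claim to the first counterexample. The contribution of Chapter 4 is the classification.

### 1.4. Synopsis of the proofs

We decompose $\rho$ under $O_p(\Gamma)$. Only constituents $\xi$ with $\xi\circ\theta\simeq\xi^\vee$ can contribute, and their stabilizers $\Delta$ are $\theta$-stable. The contributing constituents form at most $16^d$ orbits under $\Gamma^\theta$, as one sees inside a Sylow $2$-subgroup. We then replace $\Gamma$ by $\Delta$.

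If the $p$-radical grows at this step, so does the composition length of a fixed $d$-dimensional module. This can happen fewer than $d$ times. If the $p$-radical does not grow, we factor off the invariant line in $\xi$ and arrive at groups of Lie type. Chains of subfield subgroups therefore never have to be traversed.

For the converse, the orbit method converts families of coadjoint vectors into large multiplicities. Any reductive subalgebra strictly between $\mathfrak h$ and $\mathfrak g$ either produces such a family or splits the pair. Krämer's classification then leaves only the symmetric pairs and the two spheres, which we handle with octonions.

## 2. Algebraic background

Throughout, $p$ is an odd prime. An *involution* is a continuous automorphism $\theta$ with $\theta^2=1$. Representations are smooth and complex unless stated otherwise. A character is *tame* if its order is prime to $p$. We put
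$$m(\rho,\chi)=\dim\mathrm{Hom}_{\Gamma^\theta}(\rho,\chi).$$
This is also the dimension of the $\chi$-eigenspace of $\Gamma^\theta$ in $\rho$.

### 2.1. Basic facts about pro-$p$ groups

The first part of the next lemma is the square-root argument of [HM, §2.2]. The second is proved for Heisenberg groups in [HM, §2.3] and for groups of odd order in [AA2].

**Lemma 2.1.** *Let $\theta$ be an involution of a profinite group $\Gamma$, and let $P$ be a closed, normal, $\theta$-stable pro-$p$ subgroup.*

1. *The map $\Gamma^\theta\to(\Gamma/P)^\theta$ is surjective.*
2. *If $\xi$ is an irreducible representation of $P$, then $\dim\xi^{P^\theta}\le1$. If equality holds, then $\xi\circ\theta\simeq\xi^\vee$.*

*Proof.* Each element of $P$ has a unique square root in $P$. Hence if $\theta$ inverts an element, it inverts its square root.

If $g^{-1}\theta(g)$ lies in $P$ and $s$ is its square root, then $\theta(gs)=gs$. This proves (1).

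Now let $g\in P$ and let $s$ be the square root of $\theta(g)^{-1}g$. Then $h=gs^{-1}$ lies in $P^\theta$, and $\theta(g)^{-1}=h^{-1}gh^{-1}$. So the anti-automorphism $g\mapsto\theta(g)^{-1}$ preserves every double coset of $P^\theta$, and Gelfand's lemma gives $\dim\xi^{P^\theta}\le1$. If equality holds, the spherical function $\varphi$ of $\xi$ satisfies $\varphi(\theta(g))=\varphi(g^{-1})$. Thus $\xi\circ\theta$ and $\xi^\vee$ share a nonzero matrix coefficient. ∎

### 2.2. Subgroups and their cohomology

**Definition 2.2.** A *$d$-module* for a finite group $\Gamma$ is a $d$-dimensional representation $V$ over $\overline{\mathbb F}_p$ whose kernel is a $p$-group. For a subgroup $\Delta$, we write $\ell(\Delta)$ for the composition length of $V|\Delta$.

A $d$-module for $\Gamma$ is also one for every subgroup. The kernel of its semisimplification is a normal $p$-subgroup, and every normal $p$-subgroup acts trivially on simple modules. That kernel is therefore exactly $O_p(\Gamma)$. In particular, $\Gamma$ has a $d$-module if and only if $\Gamma/O_p(\Gamma)$ embeds in $\mathrm{GL}_d(\overline{\mathbb F}_p)$.

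**Lemma 2.3.** *Fix a $d$-module for $\Gamma$, and suppose $O_p(\Gamma)\subset\Delta\subset\Gamma$. Then $\ell(\Delta)>\ell(\Gamma)$ or $O_p(\Delta)=O_p(\Gamma)$.*

*Proof.* If $\ell(\Delta)=\ell(\Gamma)$, the composition factors for $\Gamma$ remain simple for $\Delta$. Then $O_p(\Delta)$ acts trivially on all of them, so it lies in $O_p(\Gamma)$. The reverse inclusion is clear. ∎

For an involution $\theta$ of $\Delta$, let $H^1_\theta(\Delta)$ be the set of orbits of $\Delta$ on $\{z\in\Delta:\theta(z)=z^{-1}\}$ under the action $z\mapsto\delta^{-1}z\theta(\delta)$.

**Lemma 2.4.** *If $\Delta$ has a $d$-module $V$, then $|H^1_\theta(\Delta)|\le16^d$.*

*Proof.* Form $\widehat\Delta=\Delta\rtimes\mathbb Z/2$, and write $\theta$ for the generator of the second factor. The map $z\mapsto z\theta$ identifies $H^1_\theta(\Delta)$ with the set of $\Delta$-classes of elements of order two in the coset $\Delta\theta$. These are also $\widehat\Delta$-classes, since each element centralizes itself. Each of them meets a fixed Sylow $2$-subgroup $S$ of $\widehat\Delta$. It suffices to count classes of elements of order two in $S$.

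The group $S$ acts faithfully on $\mathrm{Ind}_\Delta^{\widehat\Delta}V$, which has dimension $2d$. Since $p\neq2$, it acts by monomial matrices in some basis. Its subgroup $D$ of diagonal matrices is generated by at most $2d$ elements. The quotient $S/D$ is a $2$-subgroup of the symmetric group on $2d$ letters, so $|S/D|\le4^d$.

Suppose $s\in S$ and $s^2=1$. The $D$-classes of elements of square one in $Ds$ are parametrized by $H^1(\mathbb Z/2,D)$, where $\mathbb Z/2$ acts through $s$. This is a subquotient of $D$ killed by $2$, so it has at most $4^d$ elements. Multiplying the two bounds gives the lemma. ∎

### 2.3. Finite groups of Lie type

We use two results from the literature.

**Theorem 2.5** ([LP, Theorem 0.2]). *There is a constant $J(d)$ such that every finite subgroup $\Gamma$ of $\mathrm{GL}_d(\overline{\mathbb F}_p)$ with $O_p(\Gamma)=1$ has normal subgroups $\Gamma_2\subset\Gamma_1$ with the following properties: $[\Gamma:\Gamma_1]\le J(d)$; the group $\Gamma_2$ is abelian of order prime to $p$; and $\Gamma_1/\Gamma_2$ is a direct product of finite simple groups of Lie type in characteristic $p$.*

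**Theorem 2.6** ([AA2, Appendix A]). *For every $n$ there is a constant $c_0(n)$ with the following property. Let $\mathbf L$ be a connected reductive group of dimension at most $n$ over a finite field $k$ of odd characteristic, and let $\theta$ be a $k$-involution of $\mathbf L$. Then $m(\rho,\chi)\le c_0(n)$ for every irreducible representation $\rho$ of $\mathbf L(k)$ and every character $\chi$ of $\mathbf L(k)^\theta$.*

This is the twisted form of Shechter's bound, applied to the family of all symmetric pairs of dimension at most $n$ given in [AA2, §3.2].

**Lemma 2.7.** *Let $L$ be the universal central extension of a finite simple group of Lie type in characteristic $p$, of rank at most $d$. For all involutions $\theta$ of $L$, irreducible representations $\rho$, and characters $\chi$ of $L^\theta$, the number $m(\rho,\chi)$ is bounded in terms of $d$.*

*Proof.* We may discard finitely many groups $L$, and we may assume $\theta\ne1$. By the determination of Schur multipliers [GLS, §6.1], either $L=\mathbf L(\mathbb F_q)$ with $\mathbf L$ simply connected and absolutely almost simple, or $L={}^2G_2(q)$.

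In the first case, unless $\mathbf L=G_2$ and $p=3$, the automorphisms of $L$ are exactly the semilinear automorphisms of $\mathbf L$ [GLS, §2.5]. Suppose $\theta$ is semilinear. If it is trivial on $\mathbb F_q$, it is an $\mathbb F_q$-involution of $\mathbf L$. Otherwise $q=q_0^2$, and $\theta$ is an $\mathbb F_{q_0}$-involution of $\mathrm{Res}_{\mathbb F_q/\mathbb F_{q_0}}\mathbf L$. Theorem 2.6 applies in both situations.

An involution of $G_2(q)$ that is not semilinear has fixed-point group ${}^2G_2(q)$. An involution of ${}^2G_2(q)$ is inner, because the outer automorphism group has odd order. These two cases are covered by Lemma 2.9 below. ∎

**Proposition 2.8.** *There is a constant $c(d)$ with the following property. Let $\Gamma\subset\mathrm{GL}_d(\overline{\mathbb F}_p)$ be finite with $O_p(\Gamma)=1$, and let $\theta$ be an involution of $\Gamma$. Let $Y$ be an irreducible projective representation of $\Gamma$ whose class in $H^2(\Gamma,\mathbb C^\times)$ has $p$-power order. If every element of $\Gamma^\theta$ acts by a scalar on a subspace $Y_0\subset Y$, then $\dim Y_0\le c(d)$.*

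*Proof.* Take $\Gamma_1$ and $\Gamma_2$ as in Theorem 2.5. The group $\Gamma$ permutes the eigencharacters of the diagonalizable group $\Gamma_2$, so the centralizer of $\Gamma_2$ has index at most $d!$. Replace $\Gamma_1$ by its intersection with this centralizer, and put $\Gamma'=\Gamma_1\cap\theta(\Gamma_1)$. This is a $\theta$-stable normal subgroup of index $j\le(d!\,J(d))^2$.

The subgroup $Z=\Gamma'\cap\Gamma_2$ is central in $\Gamma'$, and $\Gamma'/Z$ is a product of simple groups of Lie type. Hence $Z$ is the center of $\Gamma'$, and
$$\Gamma'=ZL_1\cdots L_s$$
for commuting quasisimple groups $L_i$, which are permuted by $\theta$.

Each $L_i$ acts nontrivially on some $\Gamma'$-composition factor of $\overline{\mathbb F}_p^{\,d}$. A composition factor on which $t$ of them act nontrivially has dimension at least $2^t$. Thus $s\le d$. Each $L_i$ has rank at most $d$, by the minimal degrees in defining characteristic [KL, Proposition 5.4.13].

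Let $\widetilde L_i$ be the universal central extension of $L_i$, and set $\widetilde\Gamma=Z\times\prod_i\widetilde L_i$. By universality, $\theta$ lifts to an involution of $\widetilde\Gamma$. The groups $\widetilde L_i$ are perfect and have trivial Schur multiplier, so
$$H^2(\widetilde\Gamma,\mathbb C^\times)=H^2(Z,\mathbb C^\times).$$
This group has order prime to $p$. The pullback of $Y$ to $\widetilde\Gamma$ can therefore be rescaled to a linear representation. It has at most $j$ irreducible constituents, and $\widetilde\Gamma^\theta$ acts on $Y_0$ by a character.

Twisted multiplicities for $\widetilde\Gamma$ are products over its $\theta$-stable factors. The factor $Z$ contributes at most $1$. A pair of groups $\widetilde L_i$ exchanged by $\theta$ contributes at most $1$, by Schur's lemma. A $\theta$-stable $\widetilde L_i$ is covered by Lemma 2.7. ∎

### 2.4. Ree groups (an appendix to Section 2.3)

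This section is needed only when $p=3$.

**Lemma 2.9.** *Let $q\ge27$ be an odd power of $3$. Let $(L,H)$ be either $(G_2(q),{}^2G_2(q))$ or $({}^2G_2(q),C_L(t))$, where $t$ has order two. The multiplicity of a character of $H$ in an irreducible representation $\rho$ of $L$ is bounded by an absolute constant.*

*Proof.* The multiplicity is at most
$$\sum_h\frac{|\mathrm{tr}\,\rho(h)|}{|C_H(h)|},$$
where $h$ runs over the conjugacy classes of $H$. We always have $|\mathrm{tr}\,\rho(h)|^2\le|C_L(h)|$.

For semisimple $h$, we also have $|\mathrm{tr}\,\rho(h)|=O(|C_L(h)|_3)$, where the subscript denotes the $3$-part. Indeed, [DL, Corollary 7.6 and §11] expresses $|C_L(h)|_3\,\mathrm{tr}\,\rho(h)$ as a sum over the $|C_L(h)|_3^2$ rational maximal tori containing $h$. Each torus contributes a quantity bounded in terms of the order of the Weyl group.

We use the following facts about ${}^2G_2(q)$ from [W].

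- Its order is $q^3(q^3+1)(q-1)$.
- It has one class of elements $t$ of order two, with centralizer $\langle t\rangle\times\mathrm{PSL}_2(q)$.
- It has eight classes of elements of order divisible by $3$. Those that commute with an element of order two have centralizers of order at most $2q^2$.
- All other nontrivial elements have centralizers of order prime to $3$, and so are regular semisimple in the algebraic group $G_2$.

The regular semisimple classes contribute $O(1)$ in total, because $\sum_h|C_H(h)|^{-1}=1$. A bounded number of classes remain.

In the first case, $C_H(h)$ and $C_L(h)$ are the fixed points of a Steinberg endomorphism and of its square in the same algebraic centralizer. Hence $|C_L(h)|=O(|C_H(h)|^2)$, and each class contributes $O(1)$.

In the second case, the identity contributes $O(q^3/|H|)=O(1)$. Every other remaining class has $|C_H(h)|\ge q$ and $|\mathrm{tr}\,\rho(h)|=O(q)$. ∎

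## 3. Distinguished representations of finite and compact groups

In Sections 3.1 and 3.2, $\Gamma$ is a finite group with a $d$-module and an involution $\theta$. We put $P=O_p(\Gamma)$, which is $\theta$-stable. We fix an irreducible representation $\rho$ of $\Gamma$ and a tame character $\chi$ of $\Gamma^\theta$.

### 3.1. Symmetric constituents

**Proposition 3.1.** *There are $\theta$-stable subgroups $\Delta_1,\dots,\Delta_t$ containing $P$, with $t\le16^d$, and irreducible representations $\rho_i$ of $\Delta_i$ that are isotypic on $P$, such that*
$$m(\rho,\chi)=\sum_{i=1}^t m\big(\rho_i,\chi|\Delta_i^\theta\big).$$

*Proof.* Write $\rho=\bigoplus_\xi\rho_\xi$ for the isotypic decomposition under $P$. The representations $\xi$ form one $\Gamma$-orbit, and $\rho_\xi$ is irreducible under the stabilizer $\Delta_\xi$ of $\xi$. Mackey's formula gives
$$m(\rho,\chi)=\sum_{\xi\bmod\Gamma^\theta}\dim\mathrm{Hom}_{\Delta_\xi\cap\Gamma^\theta}(\rho_\xi,\chi).$$

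Put $\xi^*=(\xi\circ\theta)^\vee$. Since $\chi$ is trivial on $P^\theta$, Lemma 2.1(2) shows that a summand vanishes unless $\xi^*\simeq\xi$. We have $({}^g\xi)^*\simeq{}^{\theta(g)}(\xi^*)$, so the stabilizer of such a $\xi$ is $\theta$-stable.

If there is no such $\xi$, take $t=0$. Otherwise fix one, with stabilizer $\Delta$. The others are the ${}^g\xi$ with $g^{-1}\theta(g)\in\Delta$. The map $g\mapsto g^{-1}\theta(g)$ embeds the set of corresponding double cosets $\Gamma^\theta g\Delta$ in $H^1_\theta(\Delta)$. Lemma 2.4 completes the proof. ∎

### 3.2. Factorization of invariant vectors

The next step is the analogue of [HM, §5.5].

**Proposition 3.2.** *If $\rho|P$ is isotypic, then $m(\rho,\chi)\le c(d)$.*

*Proof.* Write $\rho|P=\xi\otimes Y$, with $\xi$ irreducible and $P$ trivial on $Y$. For $g\in\Gamma$, choose operators $A(g)$ on the space of $\xi$ such that $A(1)=1$ and
$$A(g)\xi(u)A(g)^{-1}=\xi(gug^{-1}),\qquad A(gu)=A(g)\xi(u)\qquad(u\in P).$$
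Then $\rho(g)=A(g)\otimes B(g)$, where $B$ is an irreducible projective representation of $\Gamma/P$. Its cocycle is inverse to the cocycle $\alpha$ of $A$.

Let $e$ be the order of $\det\xi$. The function $(\det A)^e$ factors through $\Gamma/P$, and its coboundary is $\alpha^{e\dim\xi}$. So the class of $B$ has $p$-power order.

The $\chi$-eigenspace of $\Gamma^\theta$ lies in $\xi^{P^\theta}\otimes Y$. By Lemma 2.1(2), we may assume that $\xi^{P^\theta}$ is a line. The eigenspace then has the form $\xi^{P^\theta}\otimes Y_0$. For $h\in\Gamma^\theta$, the operator $A(h)$ preserves this line, so $B(h)$ is scalar on $Y_0$. By Lemma 2.1(1), the images of these $h$ exhaust $(\Gamma/P)^\theta$. Proposition 2.8, applied to $\Gamma/P$, gives $\dim Y_0\le c(d)$. ∎

### 3.3. The dimension bound

Put $C(d)=16^{d^2}c(d)$.

**Theorem 3.3.** *Let $p$ be odd, and let $\Gamma$ be a finite group such that $\Gamma/O_p(\Gamma)$ embeds in $\mathrm{GL}_d(\overline{\mathbb F}_p)$. For every involution $\theta$ of $\Gamma$, every irreducible representation $\rho$, and every tame character $\chi$ of $\Gamma^\theta$,*
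$$\dim\mathrm{Hom}_{\Gamma^\theta}(\rho,\chi)\le C(d).$$

*Proof.* Fix a $d$-module. We show by downward induction on $\ell=\ell(\Gamma)\in\{1,\dots,d\}$ that
$$m(\rho,\chi)\le16^{d(d-\ell+1)}c(d).$$
Consider a summand $m(\rho_i,\chi|\Delta_i^\theta)$ in Proposition 3.1. If $\ell(\Delta_i)>\ell$, which is impossible when $\ell=d$, the summand is at most $16^{d(d-\ell)}c(d)$ by induction. Otherwise $O_p(\Delta_i)=O_p(\Gamma)$ by Lemma 2.3. In that case $\rho_i$ is isotypic on $O_p(\Delta_i)$, and Proposition 3.2 bounds the summand by $c(d)$. There are at most $16^d$ summands. ∎

**Corollary 3.4.** *Let $F$ be any nonarchimedean local field of odd residual characteristic, and let $K$ be a compact subgroup of $\mathrm{GL}_d(F)$. For every involution $\theta$ of $K$, every irreducible representation $\rho$, and every tame character $\chi$ of $K^\theta$, we have $m(\rho,\chi)\le C(d)$.*

*Proof.* The group $K$ stabilizes a lattice, and the kernel of its action on the reduction of that lattice is pro-$p$. Choose an open, normal, $\theta$-stable subgroup $N$ of $K$ inside this kernel on which $\rho$ is trivial. Then $K/N$ has a $d$-module, $\chi$ is trivial on $N^\theta$, and $(K/N)^\theta=K^\theta/N^\theta$ by Lemma 2.1(1). Apply Theorem 3.3. ∎

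### 3.4. Examples

**Example 3.5.** Let $\Gamma$ be the Heisenberg group of order $p^{2n+1}$ and exponent $p$. Let $\theta$ fix the center and invert the quotient. Then $\Gamma^\theta$ is the center, and a nontrivial central character occurs $p^n$ times in the corresponding irreducible representation. So Theorem 3.3 fails without tameness, even for $d=1$.

**Example 3.6.** Let $\omega$ be a character of $\mathfrak O^\times$ of conductor $\mathfrak P^r$, where $\mathfrak P$ is the maximal ideal and $r\ge1$. Let $\mathrm{GL}_2(\mathfrak O)$ act on the functions $f$ of primitive vectors $(a,b)$ modulo $\mathfrak P^r$ that satisfy $f(\lambda a,\lambda b)=\omega(\lambda)f(a,b)$. This representation is irreducible [Ca].

For $0\le j\le r$, consider the function equal to $\omega(b)$ when $b$ is a unit and $a$ generates $\mathfrak P^j/\mathfrak P^r$, and equal to zero elsewhere. These $r+1$ functions transform under the diagonal torus by $1\otimes\omega$. Hence tameness is also needed for $\mathrm{GL}_2(\mathfrak O)$. The same functions show that the spherical variety $\mathrm{GL}_2/\mathrm{GL}_1$ has unbounded multiplicities over every $\mathfrak O$.

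## 4. Spherical varieties over rings of integers

### 4.1. Statement of results

**Definition 4.1.** A pair $(\mathfrak g,\mathfrak h)$ of complex Lie algebras is *almost symmetric* if it is a direct sum of a pair $(\mathfrak g_0,\mathfrak g_0^\theta)$, with $\theta^2=1$, and copies of $(\mathfrak g_2,\mathfrak{sl}_3)$ and $(\mathfrak{so}_7,\mathfrak g_2)$.

**Theorem 4.2.** *Let $\mathbf G$ be a connected reductive group scheme over $\mathbb Z$. Let $\mathbf X$ be a $\mathbf G$-scheme of finite type whose complex fiber is affine, homogeneous and spherical, with isotropy algebra $\mathfrak h\subset\mathfrak g$. The following are equivalent.*

1. *There are constants $C$ and $p_0$ such that, for every nonarchimedean local field of residual characteristic greater than $p_0$, every irreducible representation of $\mathbf G(\mathfrak O)$ occurs at most $C$ times in $C^\infty(\mathbf X(\mathfrak O))$.*
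2. *There are infinitely many primes $p$ such that, for every finite extension $F/\mathbb Q_p$, the multiplicities in $C^\infty(\mathbf X(\mathfrak O))$ are bounded by a constant depending on $F$.*
3. *The pair $(\mathfrak g,\mathfrak h)$ is almost symmetric.*

*If these conditions fail, the multiplicities in $C^\infty(\mathbf X(\mathbb Z_p))$ are unbounded for all $p$ in a set of positive density.*

Orthogonal complements in $\mathfrak g$ will refer to the trace form of a faithful representation defined over $\mathbb Q$. By a *reductive subalgebra* we mean the Lie algebra of a reductive algebraic subgroup. The form is nondegenerate on every such subalgebra. By Matsushima's criterion, $\mathfrak h$ is one of them.

### 4.2. A lower bound from the orbit method

In this section $F$ is a finite extension of $\mathbb Q_p$ with $p\ge5$, and $\mathbf H$ is an $F$-subgroup of $\mathbf G$. Lie algebras are taken over $F$.

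Let $\Lambda\subset\mathfrak g$ be a sufficiently small lattice with $[\Lambda,\Lambda]\subset p\Lambda$. Then $K=\exp\Lambda$ is a uniform pro-$p$ group, and $K_H=K\cap\mathbf H(F)$ equals $\exp(\Lambda\cap\mathfrak h)$.

By the orbit method for uniform groups ([Ho], [GS]), the irreducible representations $\rho_\Omega$ of $K$ correspond to the $K$-orbits $\Omega$ of characters of $\Lambda$, with
$$\mathrm{tr}\,\rho_\Omega(\exp x)=|\Omega|^{-1/2}\sum_{f\in\Omega}f(x).\tag{4.1}$$
The exponential map preserves Haar measure. Averaging (4.1) over $\Lambda\cap\mathfrak h$ therefore shows that $\rho_\Omega^{K_H}\ne0$ whenever some $f\in\Omega$ is trivial on $\Lambda\cap\mathfrak h$.

**Proposition 4.3.** *Let $\xi\in\mathfrak g$. If $\mathrm{Ad}(K)\xi\cap\mathfrak h^\perp$ contains $n$ distinct $K_H$-orbits, then $\dim\rho^{K_H}\ge n$ for some irreducible representation $\rho$ of $K$.*

*Proof.* Let $\xi_1,\dots,\xi_n$ represent these orbits. The lattice $\Lambda_j=(\Lambda\cap\mathfrak h)+p^j\Lambda$ satisfies $[\Lambda_j,\Lambda_j]\subset p\Lambda_j$, so the orbit method also applies to $K_j=\exp\Lambda_j$. The compact groups $K_j$ decrease to $K_H$. We may therefore fix $j$ such that the $K_j$-orbits of the $\xi_i$ are distinct.

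Let $\psi$ be a nontrivial character of $F$, and put $f_i(x)=\psi(p^{-r}\langle\xi_i,x\rangle)$. The $f_i$ lie in one $K$-orbit $\Omega$ and are trivial on $\Lambda\cap\mathfrak h$. The $K_j$-orbits of the $\xi_i$ are disjoint compact sets. So for large $r$, the restrictions $f_i|\Lambda_j$ lie in distinct $K_j$-orbits.

By (4.1) and the linear independence of the characters of $\Lambda_j$, the restriction $\rho_\Omega|K_j$ contains the $n$ corresponding irreducible representations of $K_j$. Each of them has a nonzero $K_H$-fixed vector. ∎

### 4.3. Intermediate subalgebras

We now work over $\mathbb C$.

**Proposition 4.4.** *Let $\mathfrak h$ be a reductive spherical subalgebra of $\mathfrak g$. If $(\mathfrak g,\mathfrak h)$ is not almost symmetric, there are an $\mathfrak h$-stable subspace $\mathfrak q\subset\mathfrak g$ and elements $\xi$, $y$ with*
$$\xi\in\mathfrak q\cap\mathfrak h^\perp,\qquad y\in\mathfrak h^\perp\smallsetminus\mathfrak q,\qquad[\xi,y]=y.\tag{4.2}$$

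*Proof.* Assume that no such data exist. We show by induction on $\dim\mathfrak g$ that the pair is almost symmetric. Data for an orthogonal direct summand of the pair are also data for the pair itself. So we may assume that the pair has no nontrivial orthogonal decomposition into algebraic ideals. We may also assume that $\mathfrak g$ is not abelian and that $\mathfrak h\neq\mathfrak g$, since those pairs are symmetric. Then $\mathfrak h$ contains no nonzero ideal of $\mathfrak g$, because the largest such ideal would split off.

Suppose $\mathfrak q$ is a reductive subalgebra with $\mathfrak h\subsetneq\mathfrak q\subsetneq\mathfrak g$. Put $\mathfrak m=\mathfrak q\cap\mathfrak h^\perp$ and $\mathfrak p=\mathfrak q^\perp$. Choosing compatible compact real forms of $\mathfrak h$ and $\mathfrak q$, we see that $\mathfrak m$ is spanned by semisimple elements. If one of them acted nontrivially on $\mathfrak p$, it would have an eigenvector $y\in\mathfrak p$ with nonzero eigenvalue. After rescaling, this would give (4.2). Hence $[\mathfrak m,\mathfrak p]=0$.

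Let $\mathfrak a$ be the kernel of the action of $\mathfrak q$ on $\mathfrak p$. It is an algebraic ideal of $\mathfrak g=\mathfrak q\oplus\mathfrak p$, and it contains $\mathfrak m\ne0$. The complementary ideal $\mathfrak b=\mathfrak a^\perp$ contains $\mathfrak p\ne0$. We have $\mathfrak q=\mathfrak a\oplus(\mathfrak q\cap\mathfrak b)$. The second summand is orthogonal to $\mathfrak m$, so it lies in $\mathfrak h$. It follows that
$$\mathfrak h=(\mathfrak h\cap\mathfrak a)\oplus(\mathfrak h\cap\mathfrak b),$$
which is a decomposition of the kind we excluded. Thus $\mathfrak h$ is a maximal reductive subalgebra.

In particular, $\mathfrak h+\mathfrak b=\mathfrak g$ for every nonzero algebraic ideal $\mathfrak b$. If the center were nonzero, this would give $[\mathfrak g,\mathfrak g]\subset\mathfrak h$, which is impossible. So $\mathfrak g$ is semisimple.

Suppose $\mathfrak g=\mathfrak a\oplus\mathfrak b$ with both ideals nonzero. Then $\mathfrak h\cap\mathfrak a$ is normalized by $\mathfrak h+\mathfrak b=\mathfrak g$, so it is zero. Likewise $\mathfrak h\cap\mathfrak b=0$. Since $\mathfrak h$ projects onto both ideals, it is the graph of an isomorphism between them, and the pair is symmetric.

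Finally, suppose $\mathfrak g$ is simple. By Krämer's classification [Kr], a nonsymmetric reductive spherical pair is $(\mathfrak g_2,\mathfrak{sl}_3)$, $(\mathfrak{so}_7,\mathfrak g_2)$, or a member of one of the families below. In each of these families the last column contradicts maximality.

| $\mathfrak g$ | $\mathfrak h$ | intermediate subalgebra |
|---|---|---|
| $\mathfrak{sl}_{m+n}$ | $\mathfrak{sl}_m\oplus\mathfrak{sl}_n$ | $\mathfrak h\oplus\mathbb C$ |
| $\mathfrak{sl}_{2n+1}$, $n\ge2$ | $\mathfrak{sp}_{2n}$ or $\mathfrak{sp}_{2n}\oplus\mathbb C$ | $\mathfrak{gl}_{2n}$ |
| $\mathfrak{so}_{2n+1}$, $n\ge2$ | $\mathfrak{gl}_n$ | $\mathfrak{so}_{2n}$ |
| $\mathfrak{so}_{4n+2}$ | $\mathfrak{sl}_{2n+1}$ | $\mathfrak{gl}_{2n+1}$ |
| $\mathfrak{sp}_{2n}$, $n\ge2$ | $\mathfrak{sp}_{2n-2}\oplus\mathbb C$ | $\mathfrak{sp}_{2n-2}\oplus\mathfrak{sl}_2$ |
| $\mathfrak{so}_8$ | $\mathfrak g_2$ | $\mathfrak{so}_7$ |
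| $\mathfrak{so}_9$ | $\mathfrak{spin}_7$ | $\mathfrak{so}_8$ |
| $\mathfrak{so}_{10}$ | $\mathfrak{spin}_7\oplus\mathbb C$ | $\mathfrak{so}_8\oplus\mathbb C$ |
| $\mathfrak e_6$ | $\mathfrak{so}_{10}$ | $\mathfrak{so}_{10}\oplus\mathbb C$ |

Hence the pair is almost symmetric. ∎

### 4.4. The two spheres

In this section $F$ has any odd residual characteristic. Let $\mathbb O$ be the split octonion algebra over $\mathfrak O$, with norm $N$ and imaginary part $\mathbb O_0$. Then $G_2(\mathfrak O)=\mathrm{Aut}(\mathbb O)$.

Left multiplication by $\mathbb O_0$ makes $\mathbb O$ a Clifford module. This gives the spin action of $\mathrm{Spin}_7(\mathfrak O)$ on $\mathbb O$, in which the stabilizer of $1$ is $G_2(\mathfrak O)$.

We will repeatedly use the following observation. In a unimodular quadratic lattice, a direct summand of more than half the rank contains a vector of unit norm, because its reduction cannot be totally isotropic.

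**Lemma 4.5.** *Let $(K,M)$ be $(G_2(\mathfrak O),\mathbb O_0)$ or $(\mathrm{Spin}_7(\mathfrak O),\mathbb O)$. If $u,v\in M$ are orthogonal and $N(u)$ is a unit, there is $g\in K$ with $gu=u$ and $gv=-v$.*

*Proof.* Consider the first case. The lattice $\{1,u\}^\perp\subset\mathbb O$ is unimodular of rank $6$. Its elements orthogonal to $v$ and $uv$ form a direct summand of rank at least $4$, so one of them, $w$, has unit norm. The span $Q$ of $1,u,w,uw$ is a quaternion subalgebra with unimodular norm. It is orthogonal to $v$, since $\langle v,uw\rangle=-\langle uv,w\rangle=0$. By the Cayley–Dickson formulas, the map equal to $1$ on $Q$ and to $-1$ on $Q^\perp$ is an automorphism of $\mathbb O$. It has the required properties.

Now consider the second case. If $u=1$, choose $u'\in\mathbb O_0$ of unit norm orthogonal to $v$, and apply the first case to $u'$ and $v$. For general $u$, choose $a\in\mathbb O_0$ of unit norm orthogonal to $u$. Then $b=a^{-1}u$ also lies in $\mathbb O_0$ and has unit norm. The similitude $x\mapsto a(bx)$ comes from the Clifford group, so it normalizes $K$. It takes $1$ to $u$, which reduces us to the case $u=1$. ∎

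**Proposition 4.6.** *With $(K,M)$ as above, let $S=\{x\in M:N(x)=c\}$ for a unit $c$. Every irreducible representation of $K$ occurs at most twice in $C^\infty(S)$.*

*Proof.* It suffices to show that the even functions and the odd functions on the image of $S$ modulo $\mathfrak P^r$ each form a multiplicity-free representation. An endomorphism of either one is given by a $K$-invariant kernel $k(x,y)$ satisfying
$$k(-x,y)=k(x,-y)=\varepsilon k(x,y),$$
where $\varepsilon$ is the relevant sign.

Let $x,y\in S$. The vectors $x+y$ and $x-y$ are orthogonal, and their norms add up to $4c$. If $N(x+y)$ is a unit, Lemma 4.5 gives an element of $K$ exchanging $x$ and $y$, so $k(x,y)=k(y,x)$. Otherwise $N(x-y)$ is a unit, and
$$k(x,y)=\varepsilon k(x,-y)=\varepsilon k(-y,x)=k(y,x).$$
The endomorphism algebra thus consists of symmetric matrices, and so it is commutative. ∎

### 4.5. Proof of Theorem 4.2

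Clearly (1) implies (2).

Suppose that (3) fails. Fix $x\in\mathbf X(\overline{\mathbb Q})$, with stabilizer $\mathbf H$. The conditions in Proposition 4.4 define a nonempty constructible set over $\overline{\mathbb Q}$. We may therefore choose $x$, $\mathfrak q$, $\xi$ and $y$ over a number field $E$. Let $F$ be a completion of $E$ above a prime $p\ge5$ that is large enough for $x$ to lie in $\mathbf X(\mathfrak O)$. Choose $K\subset\mathbf G(\mathfrak O)$ as in Section 4.2.

For all small $t\in F$,
$$\mathrm{Ad}(\exp(-ty))\,\xi=\xi+ty\ \in\ \mathrm{Ad}(K)\xi\cap\mathfrak h^\perp.$$
The compact group $K_H$ preserves $\mathfrak q$, and hence a norm on $\mathfrak g/\mathfrak q$. So the vectors $\xi+ty$ with different values of $|t|$ lie in different $K_H$-orbits. By Proposition 4.3, the multiplicities of $K$ in $C^\infty(Kx)\subset C^\infty(\mathbf X(\mathfrak O))$ are unbounded.

A representation of $\mathbf G(\mathfrak O)$ induced from an irreducible representation of $K$ has length at most $[\mathbf G(\mathfrak O):K]$. By Frobenius reciprocity, the multiplicities of $\mathbf G(\mathfrak O)$ are unbounded as well. Thus (2) fails. The primes that split completely in $E$ give the last assertion of the theorem.

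It remains to show that (3) implies (1). Let $\mathbf G_{\rm sc}$ be the simply connected cover of the derived group. For a point $x$ of $\mathbf X$, let $\mathbf H_x$ be the identity component of its stabilizer in $\mathbf G_{\rm sc}$. Over $\overline{\mathbb Q}$, the pair $(\mathbf G_{\rm sc},\mathbf H_x)$ is a product of a pair $(\mathbf G_1,\mathbf G_1^\theta)$ and copies of $(G_2,\mathrm{SL}_3)$ and $(\mathrm{Spin}_7,G_2)$. Here we use Steinberg's theorem that $\mathbf G_1^\theta$ is connected.

This description and the homogeneity of $\mathbf X$ spread out over the integers of a number field with finitely many primes inverted. So for large $p$ and every $x\in\mathbf X(\mathfrak O)$, the following hold:

- the orbit map $\mathbf G_{\mathfrak O}\to\mathbf X_{\mathfrak O}$ is smooth and surjective;
- the special fiber of the stabilizer has a bounded number of components;
- $(\mathbf G_{\rm sc},\mathbf H_x)$ has the above form over an unramified extension of $\mathfrak O$.

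By Hensel's lemma and Lang's theorem, $\mathbf G(\mathfrak O)$ has a bounded number of orbits on $\mathbf X(\mathfrak O)$. For the same reasons, if $\mathbf Z$ is the central torus of $\mathbf G$, the image of $\mathbf Z(\mathfrak O)\times\mathbf G_{\rm sc}(\mathfrak O)$ has bounded index in $\mathbf G(\mathfrak O)$. It therefore suffices to bound $\dim\rho^{\mathbf H_x(\mathfrak O)}$ for irreducible representations $\rho$ of $\mathbf G_{\rm sc}(\mathfrak O)$.

The indecomposable factors of the pair are canonical. So is $\theta$, which acts by $1$ on the isotropy algebra and by $-1$ on its Killing complement. Hence $(\mathbf G_1,\theta)$ descends to $\mathfrak O$. Corollary 3.4 bounds its multiplicities, with $d$ the dimension of a faithful representation of $\mathbf G_{\rm sc}$.

The remaining factors descend to restrictions of scalars, from unramified extensions, of forms of the two exceptional pairs. By Lang's theorem and Hensel's lemma, such forms are classified by the component group of the automorphism group of the pair. For $(\mathrm{Spin}_7,G_2)$ that automorphism group is $G_2$, so there is one form. For $(G_2,\mathrm{SL}_3)$ it is $\mathrm{SL}_3\rtimes\mathbb Z/2$, so there are two. They are given by the stabilizers of imaginary octonions whose norms lie in the two square classes of units. Proposition 4.6 covers all three forms.

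Multiplying the bounds for the factors proves (1). ∎
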